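\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Copy}{\mathrm{COPY}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\need}{\mathrm{need}}
\newcommand{\ctr}{{\diamond}}
\newcommand{\bs}{\backslash}

\title{Copying and Iteration in Grammars with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two limits on the power of grammars that extend a context-free skeleton with counters but have no zero tests. First, every language of squares generated by such a grammar is bounded. This proves Rambow's 1994 conjecture that multiset-valued linear index grammars, and hence unordered vector grammars with dominance links, cannot generate the copy language. The result also applies to pushdown vector addition systems with silent moves. Second, the languages of categorial dependency grammars are not closed under Kleene plus, which settles the iteration problem for these grammars. We also show that each additional pair of valencies increases their power.
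\end{abstract}

\section{Introduction}

Natural languages contain dependencies that do not nest, and context-free grammars have been extended in two ways to describe them. Tree-adjoining and linear index grammars remember pending dependencies \emph{in order}. Formalisms intended for free word order remember only \emph{how many} of each kind are pending. The \emph{multiset-valued linear index grammars} (MLIGs) of \citet{rambow} pass these numbers down the derivation tree. \emph{Categorial dependency grammars} (CDGs) pass them from left to right \citep{ddk}. Both are forms of vector addition system: the former are branching systems \citep{schmitz}, and the latter are pushdown systems \citep{karlov}.

Many languages are known to be generated by these grammars, but there are few tools for showing that a language is not. In this paper we develop two such tools, and use each to answer an open question.

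\subsection{The problem}

The questions are the following.
\begin{enumerate}[label=(\roman*)]
\item \emph{Can counters copy?} The language $\Copy=\{ww \mid w\in\{a,b\}^*\}$ is the usual abstraction of reduplication and of cross-serial dependencies. \citet[Conjecture~4]{rambow} conjectured that no MLIG generates it, and introduced a stronger formalism for that reason. The corresponding conjecture has also been made for CDGs \citep{ddk}.
\item \emph{Can counters be reused?} If $L$ is a CDG language, must $L^+$ be one? \citet{bechet} record this problem as open. They extend CDGs with \emph{barriers} in order to obtain a class that is closed under iteration.
\end{enumerate}

Rambow motivated his conjecture by observing that a multiset does not record sequential information. The difficulty is that a word can be coded as a number, and an MLIG may perform arbitrarily long silent computations on such numbers. If it could test them for zero, it would generate $\Copy$. A proof must therefore use the absence of zero tests.

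In (ii), the obvious grammar for $L^+$ fails because a dependency opened in one factor may be closed in another. However, a less obvious grammar can often prevent this, since the context-free skeleton can simulate a zero test (\S\ref{sec:silent}). A counterexample must defeat every such simulation, with any number of auxiliary counters.

We answer both questions in the negative. For (i) we determine exactly when copying is possible. Recall that a language is \emph{bounded} if it is contained in $w_1^*\cdots w_k^*$ for some words $w_i$. We show that, for an MLIG language $L$, the language $\{ww\mid w\in L\}$ is an MLIG language if and only if $L$ is bounded. For (ii) we give a counterexample that uses a single pair of valencies.

\subsection{Roadmap}

In \S\ref{sec:model} we define \emph{monotone counter grammars}, which include both formalisms. In \S\ref{sec:copy} we show that every unbounded language of such a grammar contains independent, nested choices, and we deduce Rambow's conjecture. In \S\ref{sec:iter} we use palindromes to constrain the parse trees of a CDG. This gives a strict hierarchy and the answer to (ii). We discuss related work in \S\ref{sec:related} and remaining questions in \S\ref{sec:concl}. The appendices contain the proofs.

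\section{Indices, valencies, and counters}\label{sec:model}

\subsection{Counter grammars}

Vectors are ordered componentwise, and $u^R$ is the reversal of the word $u$.

\begin{definition}
A \emph{counter grammar} $G$ of dimension $d$ has finite sets of terminals $\Sigma$ and nonterminals, a start symbol $S$, and finitely many \emph{rules}. A rule is a production
\[ A\to u_0B_1u_1\cdots B_ku_k \qquad (k\ge0,\ u_i\in\Sigma^*) \]
together with a finite system of linear equations, with integer coefficients and constants. The unknowns are the entries of vectors $\vv x,\vv y_1,\dots,\vv y_k$ of length $d$, and finitely many auxiliary variables. An \emph{instance} of the rule is a solution $\xi$ in nonnegative integers. It acts as the context-free production
\[ (A,\vv x)\to u_0\,(B_1,\vv y_1)\,u_1\cdots(B_k,\vv y_k)\,u_k . \]
The language $L(G)$ consists of the terminal words derivable from $(S,\vv 0)$.
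\end{definition}

Equations can express zero tests, so we impose one more condition. It says that a surplus can be carried through any context.

\begin{definition}
$G$ is \emph{monotone} if, for all $u,v\in\Sigma^*$ and $\vv a\in\N^d$,
\[ (A,\vv x)\Rightarrow^* u\,(B,\vv y)\,v \quad\text{implies}\quad (A,\vv x+\vv a)\Rightarrow^* u\,(B,\vv y+\vv a)\,v . \]
\end{definition}

\subsection{Multisets as counters}

A multiset over $d$ indices is a vector in $\N^d$. An MLIG production has the form
\[ A\,\vv s\to u_0\,B_1\vv s_1\,u_1\cdots B_k\vv s_k\,u_k . \]
It removes $\vv s$ from the multiset carried by $A$, distributes the remainder among the $B_i$, and adds $\vv s_i$ to the share of $B_i$. Derivations start from the empty multiset. Thus an MLIG is a counter grammar whose equations are
\[ \vv x=\vv s+\vv z_1+\dots+\vv z_k, \qquad \vv y_i=\vv s_i+\vv z_i , \]
with auxiliary vectors $\vv z_i$. We place no restriction on empty productions or on the sizes of multisets.

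We use two results of \citet[Theorems~5 and~7]{rambow}. The MLIG languages are closed under homomorphisms, inverse homomorphisms, and intersection with regular languages. They are also exactly the languages of \emph{unordered vector grammars with dominance links} (UVG-DL).

\subsection{Valencies as counters}

An \emph{action} is a vector $\pm\vv e_i$, where $\vv e_i$ is a unit vector of $\mathbb Z^d$.

\begin{definition}
A \emph{presentation} of dimension $d$ consists of a context-free language $K\subseteq\Delta^*$, a homomorphism $g$ from $\Delta^*$ to sequences of actions, and a homomorphism $h:\Delta^*\to\Sigma^*$. For $\omega\in\Delta^*$, let $\eff(\omega)$ be the sum of the actions in $g(\omega)$. Let $\need(\omega)$ be the least vector of $\N^d$ from which they can be performed in order without leaving $\N^d$. Call $\omega$ \emph{balanced} if $\eff(\omega)=\need(\omega)=\vv 0$. The presentation defines the language
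\[ \{h(\omega)\mid \omega\in K \text{ is balanced}\}. \]
It is \emph{real-time} if $h$ maps letters to letters.
\end{definition}

Presentations are the grammatical form of pushdown vector addition systems \citep[\S2]{lpss}, with labels and with acceptance at zero. We call their languages \emph{PVAS languages}. Letters erased by $h$ are silent moves.

\begin{lemma}\label{lem:embed}
Every MLIG language and every PVAS language is generated by a monotone counter grammar. The languages of monotone counter grammars are closed under homomorphisms.
\end{lemma}

A CDG assigns to each letter finitely many categories $[l_1\bs\cdots\bs l_p\bs H/r_q/\cdots/r_1]^{\pi}$. The arguments $l_i$ and $r_j$ are names, and are cancelled against neighbours as in classical categorial grammar. An argument marked as iterated may be cancelled any number of times, including zero. The \emph{potential} $\pi$ is a string of \emph{valencies}. These come in pairs, such as ${\nearrow}\nu$ and ${\searrow}\nu$, which behave as opening and closing brackets.

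All we need about CDGs is the projection theorem of \citet{ddk}. It states that a word is accepted exactly when its letters can be assigned categories such that
\begin{enumerate}[label=(\alph*)]
\item the categories, with their potentials deleted, reduce to the start category $S$; and
\item the concatenation of the potentials is well bracketed in each pair separately.
\end{enumerate}
This yields the following description, which is essentially the automaton characterisation of \citet{karlov}.

\begin{lemma}\label{lem:cdg}
A language $L\subseteq\Sigma^+$ is generated by a CDG with at most $d$ pairs of valencies if and only if it has a real-time presentation of dimension $d$.
\end{lemma}

\section{Copying}\label{sec:copy}

Fix a monotone counter grammar $G$. We first describe $L(G)$ by means of insertions into finitely many trees, and then study the order in which insertions can be made.

\subsection{Insertions}

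A \emph{complete tree} is a derivation tree of a terminal word from $(S,\vv 0)$. Each node $n$ is labelled by a rule $\rho_n$ and an instance $\xi_n$. We write $(A_n,\vv x_n)$ for the left-hand side of this instance.

An \emph{insertion} $p$ into a complete tree $s$ assigns a pair of terminal words $p_n=(\ell_n,r_n)$ to every node. If $n$ has children $n_1,\dots,n_k$ and its rule has terminal words $u_0,\dots,u_k$, we put
\[ w_n=\ell_n\,u_0\,w_{n_1}u_1\cdots w_{n_k}u_k\,r_n . \]
The word obtained at the root is written $s\langle p\rangle$.

\begin{definition}
The insertion $p$ is \emph{admissible} if there are vectors $\theta_n\ge 0$ such that, for every node $n$, the vector $\xi_n+\theta_n$ is an instance of $\rho_n$ and
\[ (A_n,\vv x_n+\vv a_n)\Rightarrow^*\ell_n\,(A_n,\vv x_n+\vv b_n)\,r_n . \]
Here $\vv b_n$ is the $\vv x$-component of $\theta_n$. If $n$ is the $i$th child of $m$, then $\vv a_n$ is the $\vv y_i$-component of $\theta_m$. At the root, $\vv a_n=\vv 0$.
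\end{definition}

Pairs of words compose by nesting: $(\ell,r)\circ(\ell',r')=(\ell\ell',r'r)$. The next two lemmas adapt the amalgamation theorems of \citet{lpss} and \citet{bls} to our setting.

\begin{lemma}[Finite basis]\label{lem:basis}
There is a finite set $\mathcal S$ of complete trees such that
\[ L(G)=\{s\langle p\rangle\mid s\in\mathcal S,\ p \text{ is an admissible insertion into } s\}. \]
\end{lemma}

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $p$ and $q$ be admissible insertions into $s$. At each node $n$ choose either $p_n\circ q_n$ or $q_n\circ p_n$. The resulting insertion is admissible.
\end{lemma}

\subsection{Nesting vs.\ crossing}

The order in Lemma~\ref{lem:amalg} may be reversed at a single node. Doing so changes no lengths, and leaves the rest of the word in place. In an unbounded language some such reversal must change the word, and it can then be repeated.

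\begin{lemma}[Switching]\label{lem:switch}
Suppose that $L(G)$ is not bounded. Then there are words $\alpha,\beta,\gamma$ and distinct pairs $(U_0,V_0)$, $(U_1,V_1)$, with $|U_0|=|U_1|$ and $|V_0|=|V_1|$, such that
\[ \alpha\,U_i\,U_j\,\beta\,V_j\,V_i\,\gamma\in L(G)\qquad\text{for all } i,j\in\{0,1\}. \]
\end{lemma}

The choice of $j$ is nested inside the choice of $i$. In a square, however, every change in the first half recurs at a fixed distance, so changes at different positions must cross. This gives our first main result.

\begin{theorem}[Copying]\label{thm:copy}
Let $G$ be a monotone counter grammar, and let $k\ge2$. If every word of $L(G)$ is a $k$th power, then $L(G)$ is bounded.
\end{theorem}

\begin{theorem}[Rambow's conjecture]\label{thm:rambow}
$\Copy$ is not an MLIG, UVG-DL or PVAS language, and $\Copy\setminus\{\varepsilon\}$ is not a CDG language. Moreover, if $L$ is an MLIG language, then $\{ww\mid w\in L\}$ is an MLIG language if and only if $L$ is bounded.
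\end{theorem}

Tree-adjoining grammars generate $\Copy$. They do not generate $\{a^nb^nc^nd^ne^n\mid n\ge0\}$, which is an MLIG language \citep[Example~1]{rambow}. The two formalisms are therefore incomparable. We also obtain the following.

\begin{corollary}\label{cor:boolean}
None of the MLIG, PVAS and CDG classes is closed under intersection or under complement (taken in $\Sigma^+$ for CDGs).
\end{corollary}

\section{Iteration}\label{sec:iter}

We now work over the alphabet $\{0,1,\ctr,\#\}$, and call $0$ and $1$ \emph{digits}. A \emph{block} is a word
\[ [u]=u\,\ctr\,u^R\,\# \qquad (u\in\{0,1\}^*). \]
Our counterexample to closure under iteration is
\[ E=\{\,[u][v] \mid |u|=|v|\,\}. \]
It is generated by the following CDG, in which $a$ ranges over the digits:
\[
a\mapsto [X_a],\ [P/X_a/P]^{\nearrow\nu},\ [Q/X_a/Q]^{\searrow\nu}
\qquad
\ctr\mapsto[P],\ [Q]
\qquad
\#\mapsto[P\bs T],\ [Q\bs T\bs S].
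\]
The categories check the two palindromes, and the valencies compare their lengths.

\subsection{Palindromes occupy the skeleton}

Fix a real-time presentation whose language consists of nonempty products of blocks. Take a grammar for $K$ in Chomsky normal form. Its derivation trees are binary trees whose nodes carry nonterminals, and whose leaves also carry letters of $\Delta$. A \emph{parse} of $w$ is a derivation tree from the start symbol whose yield $\omega$ is balanced and satisfies $h(\omega)=w$. It assigns a vector of counter values to each boundary between letters, namely the effect of the preceding prefix.

\begin{definition}
In a parse, the \emph{core} of a block $[u]$ is the largest subtree that contains the letter $\ctr$ of the block and has all its leaves in $u\ctr u^R$. A digit outside the core of its block is \emph{stray}.
\end{definition}

In real time, the counters can distinguish only polynomially many words of a given length. So a suitable palindrome has to be checked almost entirely by the tree.

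\begin{lemma}[Locality]\label{lem:local}
There are a word $z\in\{0,1\}^+$ and an integer $C\ge1$ such that, for all $M\ge1$ and all $n_1,\dots,n_M$, every parse of $[z^{n_1}]\cdots[z^{n_M}]$ has at most $CM$ stray digits.
\end{lemma}

The bound does not depend on the lengths of the blocks. It holds only on average: we do not claim that each block has few stray digits.

\subsection{An example: counting valencies}

Locality shows that, in a word with a fixed number of blocks, the tree passes only a bounded amount of information between them. The rest has to pass through the counters. Let
\[ E_d=\{\,[u_1]\cdots[u_d][v_1]\cdots[v_d]\mid |u_i|=|v_i| \text{ for all } i\,\}. \]

\begin{theorem}[Hierarchy]\label{thm:hier}
For every $d\ge1$, the language $E_d$ is generated by a CDG with $d$ pairs of valencies, but by no CDG with fewer.
\end{theorem}

\subsection{Running out of counters}

Suppose that $E^+$ has a real-time presentation of dimension $d$, and take $z$ and $C$ from Lemma~\ref{lem:local}. A \emph{link} is a word $F(n)=[z^n][z^n]$ with $n\ge1$. A \emph{chain} $W$ is a nonempty product of links, and $\|W\|$ is its number of links. An \emph{occurrence} of $W$ is a parse of some chain, together with a choice of consecutive links that spell $W$. Its \emph{waste} is the number of stray digits in these links.

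We aim to exchange the cores of two blocks of different lengths. Large counters cannot object to such an exchange. For the small ones, we need the two cores to end at the same values, and the earlier core to start at values at least as large as the later one. Since Locality holds only on average, we must find these cores inside an arbitrary subset of positive density. We use the following form of Dickson's lemma.

\begin{lemma}\label{lem:dickson}
Let $j,n_0\in\N$, $\eta>0$ and $f:\N\to\N$. There is a nonempty sequence $n_1,\dots,n_M$ of integers greater than $n_0$ with the following property. Suppose that $X\subseteq\{1,\dots,M\}$ has at least $\eta M$ elements, and that each $i\in X$ is given a vector $\vv y_i\in\N^j$ with entries at most $f(n_i)$. Then there are $i,i'\in X$ with $n_i>n_{i'}$ and $\vv y_i\ge\vv y_{i'}$.
\end{lemma}

If a chain forces $j$ counters to be small, we place a copy of it after each of many new links. These $j$ counters then cannot prevent an exchange, so one more counter has to be small.

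\begin{lemma}\label{lem:small}
For all integers $j\ge0$ and $D\ge1$ there are a chain $W$ and a number $H\in\N$ with the following property. In every occurrence of $W$ with waste at most $D\|W\|$, at least $j$ counters are smaller than $H$ at the left end of $W$.
\end{lemma}

Take $j=d+1$ and $D=2C$. The resulting chain $W$ belongs to $E^+$, so it has a parse. By Lemma~\ref{lem:local}, its waste is at most $2C\|W\|$. Hence at least $d+1$ of the $d$ counters are smaller than $H$, which is absurd. Together with Lemma~\ref{lem:cdg}, this proves our second main result.

\begin{theorem}[Iteration]\label{thm:iter}
The language $E$ is generated by a CDG with one pair of valencies, but $E^+$ is not generated by any CDG.
\end{theorem}

In particular, the CDG languages do not form an abstract family of languages. The languages of CDGs with barriers do \citep{bechet}, so barriers strictly increase the power of CDGs.

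\subsection{Silent moves}\label{sec:silent}

The real-time restriction is essential. With silent moves, the skeleton can lend each factor a budget of tokens and then demand all of it back. This forces the counters to zero, as in the simulation of zero tests by \citet{atig}.

\begin{corollary}\label{cor:silent}
$E^+$ has a presentation of dimension $2$, but no real-time presentation of any dimension. It is the image of a CDG language under an erasing homomorphism.
\end{corollary}

\section{Related work}\label{sec:related}

\paragraph{Dominance links and valencies.}
\citet{rambow} introduced MLIGs and UVG-DL, and supported his conjecture with an informal argument. \citet{schmitz} surveys their connections with branching vector addition systems. The basic theory of CDGs is due to \citet{ddk}, and their automata to \citet{karlov}. \citet{bechet} obtain closure under iteration by extending the formalism; Theorem~\ref{thm:iter} shows that an extension is necessary.

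\paragraph{Amalgamation.}
The well-quasi-order on runs goes back to \citet{jancar}. \citet{lpss} prove an amalgamation theorem for pushdown systems, and \citet{bls} prove one for branching systems. Lemmas~\ref{lem:basis} and~\ref{lem:amalg} are these arguments in a common setting, with the choice of order at each node made explicit. \citet{anand} axiomatise amalgamation and use the words inserted into gaps to analyse boundedness. The first step in our proof of Lemma~\ref{lem:switch} follows that idea. What we add is the reversal at a single node, and its use to exclude crossing dependencies.

\paragraph{Counters without a stack.}
\citet{cadilhac} show that Parikh automata cannot recognise the marked copy language. \citet{greibach} shows that, given the decidability of reachability, partially blind counter machines cannot accept $\{a^nb^n\mid n\ge0\}^*$. She also separates linear time from quasi-real time for these machines. Neither model has a stack, and Greibach's iterated language is context-free, so these results do not settle our questions.

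\paragraph{Counting arguments.}
Lemma~\ref{lem:local} is related to the interchange lemma of \citet{ogden}, which also counts exchangeable parts of derivations. Lemma~\ref{lem:dickson} is a density statement in the style of \citet{ptak}. We prove it directly, by the induction on dimension used for controlled bad sequences \citep{figueira}.

\section{Conclusions and Further Work}\label{sec:concl}

We showed that monotone counter grammars can copy only bounded languages, and that CDG languages are not closed under iteration. Two questions remain.

\paragraph{Islands.}
A grammar that forbids selected indices from passing through a node need not be monotone, so Theorem~\ref{thm:copy} does not apply to it directly. It would be useful to know which such constraints preserve the Switching lemma.

\paragraph{Iterable languages.}
Theorem~\ref{thm:rambow} gives an exact criterion for copying. We do not have a corresponding description of the CDG languages $L$ for which $L^+$ is a CDG language.

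\appendix

\section{Translations into counter grammars}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Consider a derivation $(A,\vv x)\Rightarrow^*u(B,\vv y)v$ in an MLIG. Add $\vv a$ to every multiset on the path from the root to $B$. At each rule on this path, also add $\vv a$ to the share $\vv z_i$ of the child on the path. All equations are preserved, so the grammar is monotone.

Given a presentation of dimension $d$, take a context-free grammar for $K$ and regard the letters of $\Delta$ as further nonterminals. Each nonterminal carries a pair $(\vv i,\vv o)\in\N^{2d}$, the counter values at its left and right ends. A production $A\to B_1\cdots B_k$ receives the equations
\[ \vv i=\vv i_1,\qquad \vv o_t=\vv i_{t+1}\ \ (1\le t<k),\qquad \vv o_k=\vv o, \]
or $\vv i=\vv o$ if $k=0$. For each $\delta\in\Delta$, add the rule $\delta\to h(\delta)$ with equations $\vv o=\vv i+\eff(\delta)$ and $\vv i=\need(\delta)+\vv z$, where $\vv z$ is auxiliary. This grammar generates the presented language. To shift a derivation of $u(B,\vv y)v$ by $(\vv a,\vv a')$, add $\vv a$ to all counter values up to the left end of $B$, and $\vv a'$ to all values from its right end onwards. Increase the auxiliary vectors accordingly. Hence the grammar is monotone.

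Finally, a homomorphism can be applied to the terminal words of every rule. Each derivation of the new grammar is the image of an old one. Shifting the old derivation and taking its image proves monotonicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cdg}]
Given a CDG, let $\Delta$ be the set of its lexical entries. Let $h$ return the letter of an entry. Let $g$ return its potential, with the opening and closing valencies of the $i$th pair read as $\vv e_i$ and $-\vv e_i$. Condition~(b) says that a word over $\Delta$ is balanced. Condition~(a) defines a context-free language $K$: only finitely many categories arise by cancellation, and the reduction rules read backwards are productions.

Conversely, take a real-time presentation of $L\subseteq\Sigma^+$. Then $\varepsilon\notin K$, so $K$ has a grammar in Greibach normal form. For each production $A\to\delta B_1\cdots B_k$, assign the category $[A/B_k/\cdots/B_1]^{g(\delta)}$ to $h(\delta)$. Reductions to the start category correspond to derivation trees of this grammar. By the projection theorem, the CDG generates $L$.
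\end{proof}

\section{Copying: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Let $p$ be admissible. By induction from the leaves, $(A_n,\vv x_n+\vv a_n)$ derives $w_n$: use the derivation supplied by admissibility, then the instance $\xi_n+\theta_n$, and then the induction hypothesis for the children. At the root this gives $s\langle p\rangle\in L(G)$.

For the converse, put $(\rho,\xi)\le(\rho',\xi')$ if $\rho=\rho'$ and $\xi\le\xi'$. This is a well-quasi-order by Dickson's lemma. By the theorem of \citet{kruskal}, finite ordered trees with well-quasi-ordered labels are well-quasi-ordered by homeomorphic embedding. So there is a finite set $\mathcal S$ of complete trees such that, for every complete tree $t$, some $s\in\mathcal S$ embeds in $t$.

Nodes with the same rule have the same number of children. The embedding is therefore a map $\varphi$ from the nodes of $s$ to those of $t$ such that
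\begin{itemize}
\item $\varphi(n)$ has label $(\rho_n,\xi_n+\theta_n)$ for some $\theta_n\ge0$;
\item if $n$ is the $i$th child of $m$, then $\varphi(n)$ lies in the subtree at the $i$th child of $\varphi(m)$.
\end{itemize}
Let $\psi(n)$ be that child of $\varphi(m)$, or the root of $t$ if $n$ is the root of $s$. The left-hand sides at $\psi(n)$ and $\varphi(n)$ are $(A_n,\vv x_n+\vv a_n)$ and $(A_n,\vv x_n+\vv b_n)$. Hence the subtree at $\psi(n)$, with the subtree at $\varphi(n)$ removed, is a derivation
\[ (A_n,\vv x_n+\vv a_n)\Rightarrow^*\ell_n\,(A_n,\vv x_n+\vv b_n)\,r_n \]
for some terminal words $\ell_n,r_n$. These form an admissible insertion $p$, and the yield of $t$ is $s\langle p\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amalg}]
Let $p$ and $q$ have witnesses $\theta_n$ and $\theta'_n$. We use the witness $\theta_n+\theta'_n$, whichever orders are chosen. The vector
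\[ \xi_n+\theta_n+\theta'_n=(\xi_n+\theta_n)+(\xi_n+\theta'_n)-\xi_n \]
is nonnegative and is an affine combination of solutions, so it is an instance of $\rho_n$.

Omit the subscript $n$, and write $p_n=(\ell,r)$ and $q_n=(\ell',r')$. Shift the derivation for $p$ by $\vv a'$, and the derivation for $q$ by $\vv b$. This gives
\[
(A,\vv x+\vv a+\vv a')\Rightarrow^*\ell\,(A,\vv x+\vv b+\vv a')\,r\Rightarrow^*\ell\ell'\,(A,\vv x+\vv b+\vv b')\,r'r .
\]
Exchanging $p$ and $q$ gives the other order, with the same initial and final vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Suppose first that $p_n\circ q_n=q_n\circ p_n$ for every $s\in\mathcal S$, every node $n$ of $s$, and all admissible $p,q$. Fix $s$ and $n$. The words $\ell_n$ that occur in admissible insertions commute pairwise, so they are powers of a single word. The same holds for the words $r_n$. Now $s\langle p\rangle$ is a concatenation, in a fixed order, of these words and of fixed terminal words. So the words $s\langle p\rangle$ form a bounded language. A finite union of bounded languages is bounded, and thus $L(G)$ is bounded, contrary to assumption.

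Hence there are $s,n,p,q$ for which the pairs
\[ (U_0,V_0)=p_n\circ q_n,\qquad (U_1,V_1)=q_n\circ p_n \]
are distinct. Clearly $|U_0|=|U_1|$ and $|V_0|=|V_1|$. Let $e^i$ be the insertion with value $(U_i,V_i)$ at $n$, and $p_m\circ q_m$ at every other node $m$. By Lemma~\ref{lem:amalg}, both $e^i$ are admissible, and so are their four nodewise composites $e^i\circ e^j$. These composites agree away from $n$, and their value at $n$ is $(U_iU_j,V_jV_i)$. The words $s\langle e^i\circ e^j\rangle$ therefore have the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copy}]
Suppose that $L(G)$ is not bounded, and let $w_{ij}$ be the four words of Lemma~\ref{lem:switch}. They are $k$th powers of a common length $km$. Any two of them that differ must differ at both $t$ and $t+m$, for some position $1\le t\le m$.

Let $J$ be the interval of positions occupied by $U_j\beta V_j$. The words $w_{00}$ and $w_{01}$ differ, and they differ only inside $J$. So $J$ contains $[t,t+m]$ for some $1\le t\le m$. The words $w_{00}$ and $w_{10}$ differ, and they differ only outside $J$. So for some $1\le t'\le m$, neither $t'$ nor $t'+m$ is in $J$. But $[t,t+m]$ contains $t'$ if $t'\ge t$, and contains $t'+m$ otherwise. This is a contradiction.
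\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rambow}]
A bounded language has polynomially many words of each length, whereas $\Copy$ has $2^n$ words of length $2n$. The first assertion follows from Theorem~\ref{thm:copy}, Lemmas~\ref{lem:embed} and~\ref{lem:cdg}, and the equivalence of MLIG and UVG-DL.

If $\{ww\mid w\in L\}$ is an MLIG language, then it is bounded. The prefixes of a bounded language form a bounded language, so $L$ is bounded.

Conversely, let $L\subseteq w_1^*\cdots w_k^*$ be an MLIG language. Take new letters $a_i$, and the homomorphism $\chi$ with $\chi(a_i)=w_i$. Then $L'=\chi^{-1}(L)\cap a_1^*\cdots a_k^*$ has an MLIG, say with start symbol $S$. Add new indices $f_i$ and $g_i$. Make each production also remove one $f_i$ for every $a_i$ on its right-hand side. Add new nonterminals $S',A_1,\dots,A_k$, with $S'$ as start symbol, and the productions
\[ S'\to S'\{f_i,g_i\},\qquad S'\to SA_1\cdots A_k,\qquad A_i\{g_i\}\to a_iA_i,\qquad A_i\to\varepsilon . \]
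Every $f_i$ must be consumed below $S$, and every $g_i$ below $A_i$. So $A_i$ produces as many letters $a_i$ as $S$ does. Conversely, every old derivation extends to the new grammar: give each subtree exactly the indices $f_i$ that it consumes. The new grammar thus generates $\{vv\mid v\in L'\}$. Its image under $\chi$ is $\{ww\mid w\in L\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
Each class contains all context-free languages without the empty word. The complement of $\Copy$ is such a language, which proves the claim for complement.

For intersection, write $\bar w$ for a copy of $w$ over a disjoint alphabet. As $v,w$ range over $\{a,b\}^+$, the languages $\{w\bar w^Rv\}$ and $\{v\bar w^Rw\}$ are context-free. Their intersection is $\{w\bar w^Rw\}$, and erasing the barred letters gives $\Copy\setminus\{\varepsilon\}$. By Lemma~\ref{lem:embed} and Theorem~\ref{thm:copy}, no monotone counter grammar generates the intersection.
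\end{proof}

\section{Iteration: Proofs}

For a real-time presentation, let $N$ be the number of nonterminals of its grammar in Chomsky normal form. Let $c\ge1$ be an integer that bounds $|g(\delta)|$ for all $\delta\in\Delta$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
A \emph{piece} of a parse is a subtree, or a subtree from which one proper subtree, the \emph{hole}, has been removed. Its \emph{size} is its number of leaves. The leaves form two intervals, its \emph{sides}, to the left and right of the hole. If there is no hole, the second side is empty. Two digit positions are \emph{mirror positions} if they lie in the same block, at equal distances on opposite sides of its $\ctr$. A piece is \emph{loose} if all its leaves are digits and no two of them are mirror positions.

\emph{Step 1: loose pieces spell few words.}
The \emph{type} of a piece records the nonterminals at its root and at its hole, if any. For each side, with yield $\omega\in\Delta^*$, it also records $|\omega|$, $\eff(\omega)$ and $\need(\omega)$. In dimension $d$, pieces of size at most $k$ have at most
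\[ P(k)=N(N+1)(k+1)^2(2ck+1)^{4d} \]
types.

Take two loose pieces of the same type, in any two parses, and replace the first by the second. The yield remains balanced, so the result is a parse. Its word is therefore a product of blocks. It has $\ctr$ and $\#$ in the same positions as before, and is unchanged outside the piece. Every position of the piece has its mirror position outside the piece. So the word is unchanged altogether. Thus loose pieces of the same type spell the same pair of words over $\{0,1\}$.

\emph{Step 2: the choice of $z$.}
For $r\ge1$, the sides of loose pieces of size at most $8r$ spell at most $2P(8r)$ words. These have at most $16rP(8r)$ factors of length $r$. Choose $r$ with $32rP(8r)<2^r$. There is then a word $z\in\{0,1\}^r$ such that neither $z$ nor $z^R$ is among these factors.

\emph{Step 3: loose pieces are small.}
Fix a parse of $[z^{n_1}]\cdots[z^{n_M}]$. We claim that all its loose pieces have size less than $4r$. Otherwise, take a loose piece of size at least $4r$ with as few nodes as possible. Its hole, if it has one, is not at a child of its root, for then the subtree at the other child would have the same leaves and fewer nodes.

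If there is no hole, split the piece into the two subtrees below its root. If there is a hole, cut the piece at the child of its root that lies above the hole. In either case, its leaves are divided between two loose pieces with fewer nodes. Each has size less than $4r$, so our piece has size less than $8r$.

One of its sides has length at least $2r$. This side is an interval of digits, so it spells a factor of a power of $z$ or of $z^R$. It therefore contains $z$ or $z^R$, contrary to Step~2.

\emph{Step 4: stray digits lie in few loose pieces.}
Call the $2M$ leaves that spell $\ctr$ or $\#$ \emph{markers}. Call a node \emph{critical} if it is a marker, or if the subtrees at both its children contain markers. There are $4M-1$ critical nodes. For a critical node $n$, let $\hat n$ be its highest ancestor whose subtree contains the same markers. If $\hat n\ne n$, consider the piece with root $\hat n$ and hole at $n$. All its leaves are digits.

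Every digit lies in one of these pieces. To find it, go up to the first ancestor whose subtree contains a marker, and then go down towards the markers until a critical node is reached.

Suppose that one of these pieces is not loose. Then it contains two mirror positions of some block $[u]$. The $\ctr$ between them is not in the piece, so they lie on different sides. Each side is an interval of digits. Hence the left side lies within $u$, and the right side within $u^R$. The subtree at $\hat n$ thus contains the $\ctr$ and lies within $u\ctr u^R$, so it is contained in the core.

All stray digits therefore lie in at most $4M-1$ loose pieces. By Step~3, we may take $C=16r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
For the upper bound, let $K$ consist of the products of $2d$ blocks, with separate copies of the digits for each half-block. The map $h$ identifies the copies. Each digit of $u_i$ increments counter $i$, each digit of $v_i$ decrements it, and all other letters perform no action. This is a real-time presentation of $E_d$.

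Suppose that $E_d$ has a real-time presentation of dimension $d-1$. Take $z$ and $C$ from Lemma~\ref{lem:local}. For each tuple $(n_1,\dots,n_d)\in\{1,\dots,n\}^d$, choose a parse of
\[ [z^{n_1}]\cdots[z^{n_d}]\,[z^{n_1}]\cdots[z^{n_d}]. \]
Its \emph{frame} is obtained by replacing each core by a leaf that records the root nonterminal and the number of the block. A frame is a binary tree with at most $2d(C+2)$ leaves, so the number of possible frames is bounded independently of $n$. The counter vector just after the $d$th block has $O(n^{d-1})$ possible values.

For large $n$, two different tuples therefore have the same frame and the same vector. Fill this frame with the first $d$ cores of one parse and the last $d$ cores of the other. The new yield is the first half of one yield followed by the second half of the other. Since the counter vectors at the join agree, it is balanced. We have obtained a parse of a word outside $E_d$, which is a contradiction. The theorem follows by Lemma~\ref{lem:cdg}.
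\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dickson}]
The property is preserved by reordering a sequence. It is also preserved by concatenating several copies of the sequence, since $X$ then has density at least $\eta$ in one copy. We proceed by induction on $j$. For $j=0$, take at least $2/\eta$ distinct integers greater than $n_0$.

Let $j>0$, and choose an integer $q\ge2/\eta$. We construct sequences $G_1,\dots,G_q$ in turn. Let $R_l\ge1$ be an integer that bounds $f$ on all terms of $G_1,\dots,G_{l-1}$. Obtain $G_l$ from the induction hypothesis for $j-1$, $f$, and density $\eta/(2jR_l)$. Choose its terms to be greater than $n_0$ and than all earlier terms. Finally, repeat each $G_l$ so that all have the same length $m$, and concatenate them.

Let $X$ and the vectors $\vv y_i$ be given. Choose $i'\in X$ in the first sequence $G_k$ that meets $X$. The later sequences contain at least $\eta qm-m\ge\eta qm/2$ elements of $X$. So some $G_l$ with $l>k$ contains at least $\eta m/2$ of them. Each such element $i$ has $n_i>n_{i'}$, and we are done if one of them has $\vv y_i\ge\vv y_{i'}$.

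Otherwise each of them has a coordinate $t$ with $\vv y_i(t)<\vv y_{i'}(t)\le R_l$. There are at most $jR_l$ possibilities for this coordinate and its value. Hence at least $\eta m/(2jR_l)$ of the elements share both. Delete the shared coordinate, and apply the property of $G_l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We use induction on $j$, for all $D$ at once. For $j=0$, any $W$ and $H$ will do. Assume the statement for $j$, and let $D$ be given.

\emph{The chain.}
Take $W'$ and $H'$ from the induction hypothesis for $j$ and $4D$. Put $r=|z|$, $m=\|W'\|$, and
\[ B=H'+c(4Dm+1),\qquad f(n)=B+c(2rn+1),\qquad Q=N(B+1)^j(4Dm+1). \]
Apply Lemma~\ref{lem:dickson} to $j$, $f$, $n_0=0$ and $\eta=1/(2Q)$. Order the resulting sequence so that $n_1\ge\dots\ge n_M$. Define
\[ W=F(n_1)\,W'\,F(n_2)\,W'\cdots F(n_M)\,W',\qquad H=H'+c|W| . \]
Consider an occurrence of $W$ with waste at most $D\|W\|=DM(m+1)\le2DMm$. Let $I$ be the set of counters smaller than $H$ at its left end. We suppose that $|I|\le j$, and derive a contradiction.

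\emph{The small counters.}
Counters outside $I$ are at least $H'$ throughout $W$. Call an index $i$ \emph{good} if the $i$th segment $F(n_i)W'$ contains at most $4Dm$ stray digits. At least $M/2$ indices are good.

If $i$ is good, the $i$th copy of $W'$ has waste at most $4D\|W'\|$. So at least $j$ counters are smaller than $H'$ at its left end. All of these belong to $I$. It follows that $|I|=j$, and that every counter in $I$ is smaller than $H'$ at the right end of $F(n_i)$.

\emph{Two comparable cores.}
For good $i$, let $s_i$ be the core of the second block of $F(n_i)$, and let $k_i\le4Dm$ be the number of stray digits in that block. Then $s_i$ has $2rn_i+1-k_i$ leaves. Let $\vv y_i,\vv x_i\in\N^I$ be the values of the counters in $I$ at the left and right ends of $s_i$, respectively.

Only stray digits and one $\#$ separate $s_i$ from the right end of $F(n_i)$. So the entries of $\vv x_i$ are at most $B$, and those of $\vv y_i$ are at most $f(n_i)$.

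Colour $i$ by the root nonterminal of $s_i$, the vector $\vv x_i$, and the number $k_i$. There are at most $Q$ colours, so at least $M/(2Q)$ good indices have the same colour. By Lemma~\ref{lem:dickson}, two of them satisfy $n_i>n_{i'}$ and $\vv y_i=\vv y_{i'}+\vv a$ with $\vv a\ge\vv 0$. By the ordering of the sequence, $i<i'$. Write $\vv x=\vv x_i=\vv x_{i'}$.

\emph{The exchange.}
Exchange $s_i$ and $s_{i'}$. They have the same root nonterminal, so the result is a derivation tree. We check that its yield is balanced.

The part of the yield that spelled $W$ has only been permuted. Each counter outside $I$ starts this part at $c|W|$ or more. It therefore stays nonnegative, and ends with the same value as before.

For the counters in $I$, let $\omega$ be the yield between the two cores. The old run was
\[ \vv y_i\xrightarrow{\ s_i\ }\vv x\xrightarrow{\ \omega\ }\vv y_{i'}\xrightarrow{\ s_{i'}\ }\vv x , \]
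and the new run is
\[ \vv y_i=\vv y_{i'}+\vv a\xrightarrow{\ s_{i'}\ }\vv x+\vv a\xrightarrow{\ \omega\ }\vv y_{i'}+\vv a=\vv y_i\xrightarrow{\ s_i\ }\vv x . \]
Its first two segments are old segments shifted by $\vv a$, and the third is an old segment. So it stays nonnegative and has the same endpoints. The new tree is therefore a parse, and its word belongs to $E^+$.

\emph{The contradiction.}
Cut this word after each $\#$. In a word of $E^+$, the parts numbered $2t-1$ and $2t$ have equal length, for every $t$. Cores contain no $\#$, so the exchange preserves the numbering of the parts. The two blocks of $F(n_i)$ formed such a pair. The first is unchanged, and the second has become shorter by $2r(n_i-n_{i'})>0$. So the word is not in $E^+$. We conclude that $|I|\ge j+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:silent}]
Take new letters $\mathsf{lend}$ and $\mathsf{repay}$, and the context-free language
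\[ K=\{\,\mathsf{lend}^n\,[u][v]\,\mathsf{repay}^n\mid n\ge0,\ u,v\in\{0,1\}^*\,\}^+ , \]
with separate copies of the digits for the four half-blocks. The letter $\mathsf{lend}$ increments counter~1, and $\mathsf{repay}$ decrements it. Each digit of $u$ moves a token from counter~1 to counter~2, and each digit of $v$ moves one back. The other letters perform no action.

The sum of the two counters is zero after each factor. In a balanced word both are nonnegative, so both are zero there. This forces $|u|=|v|$ in every factor. Conversely, if $|u|=|v|=n$ in every factor, then the word is balanced.

Erasing $\mathsf{lend}$ and $\mathsf{repay}$, and identifying the copies of the digits, therefore gives a presentation of $E^+$. Keeping the two letters instead gives a real-time presentation, and hence a CDG language of which $E^+$ is a homomorphic image. By Theorem~\ref{thm:iter} and Lemma~\ref{lem:cdg}, $E^+$ itself has no real-time presentation.
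\end{proof}

\end{document}
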